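\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bl}{{\boldsymbol\ell}}

\title{Free Energies by Thermodynamic Integration Relative to a Single Configuration, with an Error Law Independent of the Force Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformational equilibrium found from absolute free energies is a small difference of large numbers, and is only as reliable as their error bars. We present a thermodynamic integration whose exactly solvable endpoint is one configuration of the real system. Molecules are drawn in stages onto their places in this configuration, with all interactions left on, and the generalised force is an integer count. Given one independent sample at each point of an even grid, the error is proved to be a mixture of discrete Gaussians whose width is set by the grid spacing, for every Hamiltonian. This yields confidence intervals before any simulation is run. The number of samples needed is bounded through the excess entropy alone, and is linear in the number of molecules $N$ up to a logarithm. For fluids with bounded correlation functions, $O(N/\varepsilon^2)$ samples give accuracy $\varepsilon k_BT$, which is optimal among methods based on one-body restraints and energy evaluations. The results apply to the B- and Z-isomers of all-atom DNA in explicit solvent. They are analytical: no simulation is reported, and the time needed to decorrelate samples is not bounded.
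\end{abstract}

\section{Introduction}

{\bf Overview:} Berryman and Schilling \cite{BS} computed absolute free energies of DNA in explicit water and salt by Thermodynamic Integration relative to an Exact Solution (TIES). Their solvable model joined an Einstein molecule for the solute \cite{FL,VN} to a cage-swapping liquid for the solvent \cite{SS}. Particles in that model can overlap, so a guide Hamiltonian and polynomial mixing functions were needed to reach it. The quadrature was justified by inspecting the computed integrand, and the statistical error was estimated from the time series.

Here the solvable model is a single configuration, and it is reached without weakening any interaction. Three things can then be proved for independent samples. The variance of the result is a number chosen by the user, and the error has Gaussian tails with that variance, whatever the force field (Theorems 1 and 2). The number of samples is controlled by the excess entropy, whatever the energy scale or the steepness of the cores (Theorem 3). For fluids with bounded correlation functions, this number cannot be improved by more than a constant factor within a broad class of methods (Theorem 4). The advance is in the method and its guarantees; we do not give a new coexistence concentration.

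{\bf B-Z DNA Isomerisation:} Alternating CG duplexes change from the right-handed B-form to the left-handed Z-form in concentrated NaCl \cite{PJ}. The free energy difference varies slowly, by about $0.6\,k_BT$ per base pair for a factor of $e$ in concentration \cite{Pohl}. For the dodecamer, ref.~\cite{BS} placed coexistence at 2.5M, against an experimental 2.86M. The four tabulated differences, from 1.11M to 2.61M, are $1.61$, $0.70$, $0.97$ and $-0.20\,k_BT$ per base pair, each with an estimated standard error near $0.6$. The change of sign therefore rests on a value one third of its own error bar. Settling such a question calls for a method whose precision can be specified in advance.

{\bf Previous Treatments of the Error:} Reference models have improved since 2012. The Uhlenbeck--Ford fluid has a soft core and an accurately known free energy \cite{UF,UF2}. Confinement \cite{Tyka} can be combined with a solvation calculation \cite{EC}. Learned maps and references \cite{Wirn,Ding} now reach small proteins and host--guest complexes \cite{He}. In all of these the variance depends on the system and has to be measured. With many closely spaced steps the error tends to a Gaussian \cite{Neal}, but one of unknown width. Recent non-asymptotic bounds for umbrella sampling also contain system-dependent constants \cite{Lee}.

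Sharper statements exist for paths that are linear in their control parameter. If the generalised force lies in $\{0\}\cup[1,n]$, and $q$ is the logarithm of the ratio of the end partition functions, then $O(q\varepsilon^{-2}\ln n)$ independent samples give accuracy $\varepsilon$ \cite{Kol}. Later work treats schedules fixed in advance \cite{HK} and shows that bounds of this form are optimal over a broad range of parameters \cite{Guo}. These results do not give the law of the error. When the force field itself is switched off, their parameters depend on its energy scale, and $n$ is infinite for a Lennard-Jones core.

The one earlier estimator known to us with a model-independent error law is the Poisson count of Huber and Schott \cite{TPA}. It takes of order $q^2/\varepsilon^2$ samples, which is quadratic in the size of the system. The estimator below has a model-independent law at a cost that, for fluids with bounded correlation functions, is linear up to a logarithm.

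Several ingredients are borrowed. Finding a normalising constant by fixing coordinates at a reference point, in a prescribed order, underlies self-reducibility \cite{JVV}, Chib's method \cite{Chib} and hypothetical scanning \cite{WM}. Mixtures containing a point mass are familiar as spike-and-slab priors \cite{MB}. Wells placed on a snapshot, with identity swaps, are due to Schilling and Schmid \cite{SS}. The shift used to prove Theorem 2 is the one applied by Bal\'azs and Bowen to blocking measures \cite{BB,BFJ}. As far as we know, the path is new, as is the use of this symmetry to determine the error of a free energy.

{\bf Integration Relative to a Single Configuration:} Divide the system into $N$ units: rigid water molecules, ions and solute atoms. Unit $i$ has a coordinate $x_i$ in a compact group $G_i$, which is the periodic box or, for water, the box times the rotation group. The uniform measure $dx_i$ is normalised to one. Let $u(x)$ be the potential energy divided by $k_BT=1/\beta$. We assume only that $u$ is measurable, bounded below, and finite on a set of positive measure. Put
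\begin{equation}
Q=\int e^{-u(x)}dx,\qquad \rho(x)=e^{-u(x)}/Q,\qquad \beta A=\beta A_{\rm id}-\ln Q,
\end{equation}
where $A_{\rm id}$ is the known free energy of the same units without interactions.

Fix a snapshot $X$ with $u(X)<\infty$, and an integer $K\ge1$. Each unit carries a level $\ell_i\in\{0,\dots,K\}$, which selects a probability measure $\nu_{i\ell}$ on $G_i$:
\begin{equation}
\nu_{i\ell}(dx_i)=\varphi_{i\ell}(X_i^{-1}x_i)\,dx_i\quad(\ell<K),\qquad \nu_{iK}=\text{unit mass at }X_i .
\end{equation}
Here $X_i^{-1}x_i$ is the displacement from the snapshot, $\varphi_{i0}=1$, and the other $\varphi_{i\ell}$ are normalised wells whose shapes do not depend on $X$. A unit is free at level 0 and pinned at level $K$.

Write $m=|\bl|=\sum_i\ell_i$ for the total level and $D=NK$ for its maximum. The integration variable is a field $\theta$ conjugate to $m$:
\begin{equation}
Q_\bl=\int e^{-u(x)}\prod_i\nu_{i\ell_i}(dx_i),\qquad
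e^{\psi(\theta)}=\sum_\bl e^{\theta|\bl|}Q_\bl=\sum_{m=0}^{D}c_me^{\theta m}.
\label{eq:poly}
\end{equation}
This is a polynomial in $e^\theta$ with non-negative coefficients. The first is the unknown, $c_0=Q$. The last, $c_D=e^{-u(X)}$, costs one energy evaluation. Hence
\begin{equation}
\beta A=\beta A_{\rm id}+u(X)+\Phi,\qquad \Phi=\ln(c_D/c_0)=\ln\rho(X).
\label{eq:A}
\end{equation}

The distances from the two ends of the path are measured by
\begin{align}
\delta_-(\theta)&=\psi(\theta)-\ln c_0=-\ln\Prob_\theta(m=0),\nonumber\\
\delta_+(\theta)&=\psi(\theta)-\ln c_D-D\theta=-\ln\Prob_\theta(m=D).
\label{eq:delta}
\end{align}
Both are non-negative and convex. The first increases with $\theta$ and the second decreases, and they vanish exponentially as $\theta\to-\infty$ and $\theta\to+\infty$ respectively. Since $\psi'=\langle m\rangle_\theta$,
\begin{equation}
\int_{\theta_-}^{\theta_+}\langle m\rangle_\theta\,d\theta-D\theta_+=\Phi+\delta_+(\theta_+)-\delta_-(\theta_-).
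\label{eq:ti}
\end{equation}

{\bf Motivation of the Path:} Along any linear path, the variance of the generalised force integrates to the change in its mean. For linear mixing of a Lennard-Jones fluid with a non-interacting model that change is infinite, which is why soft cores or guides are used. For eq.~\ref{eq:poly} it is
\begin{equation}
\int_{-\infty}^{\infty}\Var_\theta(m)\,d\theta=\int_{-\infty}^{\infty}\psi''(\theta)\,d\theta=D .
\label{eq:sum}
\end{equation}
The force field decides where along the path the fluctuations occur, but has no influence on their total. An evenly spaced grid weights every part of the path equally, so its error should be equally insensitive.

\section{Methods}

{\bf System Setup:} An isomer is selected by setting $u=+\infty$ outside its basin. Force fields such as TIP3P, whose hydrogens are charged but have no core, are made bounded below by also excluding unphysical overlaps. The value of the lower bound never enters. A solute atom that is confined to a smaller box may be given that box as $G_i$, with the corresponding change in $A_{\rm id}$. Ewald sums, many-body terms and hard cores are all allowed.

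{\bf Well Setup:} Any normalised wells may be used. In a box of side $L$, a convenient translational factor is $\exp[\kappa\sum_{a=1}^3\cos(2\pi r_a/L)]/I_0(\kappa)^3$, where $I_n$ is a modified Bessel function. For a rotation $R$ away from the snapshot orientation one can take
\[
\exp(\kappa'\operatorname{tr}R)\big/\big\{e^{\kappa'}[I_0(2\kappa')-I_1(2\kappa')]\big\}.
\]
Level 1 should be about one molecule wide, and level $K-1$ about as wide as a thermal vibration. These choices affect acceptance rates and the length of the path, but not the validity of the results.

{\bf Sampling:} The following moves each preserve the ensemble of eq.~\ref{eq:poly}.
\begin{enumerate}
\item At fixed levels, the unpinned units move by hybrid Monte Carlo in the potential $u-\sum_{i:\ell_i<K}\ln\varphi_{i\ell_i}$.
\item A unit is offered a step up or down with equal probability, and steps outside $0,\dots,K$ are refused. A step between unpinned levels $\ell\to\ell\pm1$ keeps $x_i$ fixed and is accepted with probability $\min(1,e^{\pm\theta}\varphi_{i,\ell\pm1}/\varphi_{i\ell})$.
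\item The step $K-1\to K$ sets $x_i=X_i$, and its reverse draws $x_i$ from $\nu_{i,K-1}$. The density of the well cancels against that of the proposal, leaving the acceptance probability $\min(1,e^{\pm\theta-\Delta u})$.
\item For $K\ge2$, take a solvent unit or ion $i$ at level 0 or 1. Let $F$ consist of $i$ and all free units of its species, and put $a_k=e^\theta\varphi_{i1}(X_i^{-1}x_k)$. With probability $a_k/(|F|+\sum_{k'\in F}a_{k'})$, molecule $k\in F$ takes label $i$ at level 1. Otherwise $\ell_i=0$. The remaining labels in $F$ are assigned at random.
\end{enumerate}
The last move is cage swapping in heat-bath form. Relabelling changes neither $u$ nor $F$, and there are $|F|!$ labellings of weight 1 and $(|F|-1)!$ of each weight $a_k$.

{\bf Estimator:} Choose a target variance $v$ and a spacing $h=v/D$. Take $M$ points $\theta_j=\theta_-+(j-\frac12)h$, with $\theta_+=\theta_-+Mh$. At each point draw one independent sample and record its count $m_j$. The estimate is the midpoint rule for eq.~\ref{eq:ti},
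\begin{equation}
\hat\Phi=h\sum_{j=1}^Mm_j-D\theta_+ .
\label{eq:est}
\end{equation}
The end terms can be checked directly. By eq.~\ref{eq:delta}, $n$ independent samples at $\theta_-$ all have $m=0$ with probability $e^{-n\delta_-(\theta_-)}$. Observing this certifies $\delta_-(\theta_-)\le n^{-1}\ln(1/\alpha)$ at confidence $1-\alpha$, and likewise at $\theta_+$.

\section{Results}

{\bf Error Bars:} The first two results hold for every Hamiltonian, every set of wells and every snapshot, whether or not it is typical.

\begin{theorem}
For every integer $n\ge0$ and every $t\ge0$,
\begin{align}
\E\,e^{\pm n(\hat\Phi-\Phi)}&\le\exp\left[\tfrac12vn^2+n\,\delta_\pm(\theta_\pm)\right],\label{eq:mgf}\\
\Prob\left[\pm(\hat\Phi-\Phi)\ge\delta_\pm(\theta_\pm)+t\right]&\le\exp\left(\frac v8-\frac{t^2}{2v}\right).\label{eq:tail}
\end{align}
\end{theorem}

\begin{proof}
Define $\theta_j$ by the same formula for all integers $j$. From eq.~\ref{eq:poly}, $\ln\E\,e^{\pm nhm_j}=\psi(\theta_{j\pm n})-\psi(\theta_j)$. The samples are independent, so these terms add, and the sums telescope:
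\begin{align*}
\ln\E\,e^{n\hat\Phi}&=\sum_{r=1}^n\left[\psi(\theta_{M+r})-\psi(\theta_r)\right]-nD\theta_+,\\
\ln\E\,e^{-n\hat\Phi}&=\sum_{r=1}^n\left[\psi(\theta_{1-r})-\psi(\theta_{M+1-r})\right]+nD\theta_+ .
\end{align*}
Now $\theta_{M+r}$ and $\theta_{M+1-r}$ equal $\theta_+\pm(r-\frac12)h$, and $\sum_{r=1}^n(r-\frac12)=n^2/2$. Substituting eq.~\ref{eq:delta} gives
\begin{align*}
\ln\E\,e^{n(\hat\Phi-\Phi)}&=\tfrac12vn^2+\sum_{r=1}^n\left[\delta_+(\theta_{M+r})-\delta_-(\theta_r)\right],\\
\ln\E\,e^{-n(\hat\Phi-\Phi)}&=\tfrac12vn^2+\sum_{r=1}^n\left[\delta_-(\theta_{1-r})-\delta_+(\theta_{M+1-r})\right].
\end{align*}
Dropping the subtracted terms and using monotonicity proves eq.~\ref{eq:mgf}. By Markov's inequality, the probability in eq.~\ref{eq:tail} is at most
\[
\exp(\tfrac12vn^2-nt)=\exp\left[\tfrac12v(n-t/v)^2-t^2/2v\right].
\]
Take $n$ to be an integer nearest to $t/v$.
\end{proof}

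{\bf Law of the Error:} Once the grid covers the whole path, $v$ is the actual variance and not merely a bound. Let $\theta_j=\theta_*+(j-\frac12)h$ for all integers $j$, with $\theta_*$ arbitrary. The limit of eq.~\ref{eq:est} is
\begin{equation}
\hat\Phi_\infty=hT-D\theta_*,\qquad T=\sum_{j\le0}m_j-\sum_{j\ge1}(D-m_j).
\end{equation}
Because $\delta_\pm$ decay exponentially, the Borel--Cantelli lemma shows that only finitely many terms of $T$ are non-zero.

\begin{theorem}
On its lattice of possible values, the error $Y=\hat\Phi_\infty-\Phi$ has the law
\begin{equation}
\Prob(Y=y)=g(y)\,e^{-y^2/2v},\qquad g(y+v)=g(y).
\label{eq:law}
\end{equation}
Thus, given its residue modulo $v$, the error is exactly a discrete Gaussian centred on zero. If $v\le1$, then
\begin{equation}
|\E Y|\le13\,e^{-2\pi^2/v},\qquad|\E Y^2-v|\le80\,e^{-2\pi^2/v}.
\label{eq:moments}
\end{equation}
\end{theorem}

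\begin{proof}
The probability of a sequence $(m_j)$ is a constant times
\[
\prod_{j\le0}\frac{c_{m_j}}{c_0}\,e^{\theta_jm_j}\;\prod_{j\ge1}\frac{c_{m_j}}{c_D}\,e^{\theta_j(m_j-D)} .
\]
The shift $m'_j=m_{j+1}$ maps the sequences with a given $T$ one-to-one onto those with $T'=T+D$. It changes the weight in two ways. The entry $m_1$ passes from the second product to the first, which supplies a factor $(c_D/c_0)e^{D\theta_1}$. Every entry then meets a field lower by $h$, which supplies $e^{-hT'}$. The total factor is
\[
\exp\left(\Phi+D\theta_*+\tfrac12v-hT-v\right)=e^{-Y-v/2}.
\]
The shift raises $Y$ by $hD=v$, so $\Prob(Y=y+v)=e^{-y-v/2}\,\Prob(Y=y)$. The function $e^{-y^2/2v}$ obeys the same relation, which proves eq.~\ref{eq:law}.

Now condition on $Y\in v(z+\mathbb Z)$, and put $\omega=e^{-2\pi^2/v}$. Completing the square and applying Poisson summation gives
\[
\E[e^{tY}\mid z]=e^{vt^2/2}\,\frac{\vartheta(z-t)}{\vartheta(z)},\qquad\vartheta(z)=1+2\sum_{k\ge1}\omega^{k^2}\cos2\pi kz .
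\]
The first two conditional moments are therefore $-\vartheta'/\vartheta$ and $v+\vartheta''/\vartheta$. For $v\le1$ we have $\omega<3\times10^{-9}$, so that $|\vartheta'/\vartheta|\le13\omega$ and $|\vartheta''/\vartheta|\le80\omega$. Averaging over $z$ completes the proof.
\end{proof}

The bias in eq.~\ref{eq:moments} includes the whole quadrature error. It is below $4\times10^{-8}\,k_BT$ at $v=1$, however sharply the integrand rises.

Reweighting the same counts cannot improve on this. Replacing $c_m$ by $c_me^{\tau m}$ changes $\Phi$ by $D\tau$, and the Fisher information about $\tau$ is $\Var T=\Var Y/h^2$. By the Cram\'er--Rao inequality, an estimator that uses only the counts and is unbiased for all coefficients has variance at least $v^2/\Var Y$. This equals $v$ up to an exponentially small term.

{\bf Coexistence:} Run the two isomers independently, with $w=v_B+v_Z$ and all four end terms at most $\delta$. The bounds in eq.~\ref{eq:mgf} multiply. The argument for eq.~\ref{eq:tail} then shows that, with probability at least $1-\alpha$, the error in $\beta(A_B-A_Z)$ is at most
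\begin{equation}
2\delta+\sqrt{2w\left[\ln(2/\alpha)+w/8\right]} .
\label{eq:ci}
\end{equation}
For a dodecamer, $v_B=v_Z=0.18$ corresponds to a standard error of $0.05\,k_BT$ per base pair. With $\delta=0.01$, eq.~\ref{eq:ci} gives a 95\% interval of $\pm0.14\,k_BT$ per base pair. Two concentrations whose intervals lie on opposite sides of zero bracket a change of stability, with no fitted curve.

{\bf Length of the Integration Path:} It remains to find how many points are needed. From here on $X$ is drawn from $\rho$, and $\E$ includes the average over $X$. By eq.~\ref{eq:A}, $\E\Phi=\int\rho\ln\rho=Ns$, where $-k_Bs$ is the excess entropy per unit. The pinned end of the path turns out to have the same bound for every system.

\begin{lemma}
For every Hamiltonian,
\begin{equation}
\E\,\delta_+(0)\le D,\qquad\E\,\delta_-(0)\le D+Ns,\qquad\E\,\delta_+(\theta)\le2Ne^{-\theta}\quad(\theta\ge1).
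\label{eq:lemma}
\end{equation}
\end{lemma}

\begin{proof}
The density of $X$ cancels the Boltzmann factor in $c_D$, so
\[
\E\,\frac{Q_\bl}{c_D}=\int_{\rho(X)>0}dX\int\rho(x)\prod_i\nu_{i\ell_i}(dx_i)\le\int\rho(x)\,dx=1 .
\]
The inequality holds because, if $X$ is uniform and $x$ is drawn from wells around $X$, then $x$ is uniform. Since $e^{\delta_+(\theta)}=\sum_\bl e^{\theta(|\bl|-D)}Q_\bl/c_D$, Jensen's inequality gives
\[
\E\,\delta_+(\theta)\le N\ln\sum_{k=0}^Ke^{-k\theta}.
\]
This implies the first and third bounds. The second follows from $\delta_-(0)=\delta_+(0)+\Phi$.
\end{proof}

The free end behaves in the same way if, for some $b\ge0$,
\begin{equation}
Q_\bl\le e^{b|\bl|}Q\quad\text{for all }\bl .
\label{eq:R}
\end{equation}
Summing over $\bl$ then gives
\begin{equation}
\delta_-(\theta)\le2Ne^{\theta+b}\qquad(\theta\le-b-1).
\label{eq:free}
\end{equation}
The ratio $Q_\bl/Q$ is an average of the marginal density of the units that are not free. So eq.~\ref{eq:R} holds whenever every $n$-unit marginal of $\rho$ is at most $e^{bn}$, which is a bound on correlation functions of Ruelle's type \cite{Ruelle}.

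For example, suppose that adding a molecule to a one-component fluid never lowers $u$ by more than $u_0$. The marginal is then at most $e^{nu_0}Q_{N-n}/Q_N$, where subscripts give the number of molecules. One can take $b=u_0+\beta\mu$, with $\mu$ the largest excess chemical potential at up to $N$ molecules.

Under eq.~\ref{eq:R}, and for $\delta\le\frac12$, an even grid of
\begin{equation}
M=\left\lceil\frac{NK}{v}\left(b+2\ln\frac{2N}{\delta}\right)\right\rceil
\label{eq:M}
\end{equation}
points makes both end terms at most $\delta$ on average. Thinning the grid towards its ends gives up the exact law, but removes either the hypothesis or the logarithm.

\begin{theorem}
Let $0<\varepsilon\le1$. There is a grid, chosen before any sampling, whose $M$ samples determine $\beta A$ to within $\varepsilon$ with probability at least $3/4$, where
\begin{enumerate}
\item[(i)] $M=O\big(\Gamma\varepsilon^{-2}\ln(2\Gamma/\varepsilon)\big)$ for every Hamiltonian, given any number $\Gamma\ge N(K+s)$;
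\item[(ii)] $M=O\big(NK(1+b)\varepsilon^{-2}\big)$ if eq.~\ref{eq:R} holds.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{proof}
Divide $[\theta_-,\theta_+]$ into intervals of lengths $h_j$. Choose $\theta_j$ uniformly and independently in each, sample $m_j$ there, and put $\hat\Phi=\sum_jh_jm_j-D\theta_+$. Given $X$, its mean is the right-hand side of eq.~\ref{eq:ti}. Let $\Delta_j$ be the integral of $\psi''$ over interval $j$. Then
\[
\Var m_j=\E\,\psi''(\theta_j)+\Var\psi'(\theta_j)\le\Delta_j/h_j+\Delta_j^2/4,
\]
all given $X$, and so
\[
\Var(\hat\Phi\mid X)\le W+W^2/4,\qquad W=\sum_jh_j\Delta_j .
\]
By Chebyshev's inequality, it is enough that each of the three events $W>\varepsilon^2/100$ and $\delta_\pm(\theta_\pm)>\varepsilon/2$ has probability at most $1/15$. The first condition follows from $\E W\le\varepsilon^2/1500$.

(i) Use the geometric breakpoints $\pm[(1+\eta)^k-1]$, $k\ge0$, in the manner of ref.~\cite{Bez}. Throughout each interval $h_j\le\eta(1+|\theta|)$. Integration by parts gives $\int|\theta|\psi''d\theta=\delta_+(0)+\delta_-(0)$. With eqs.~\ref{eq:sum} and \ref{eq:lemma}, this yields $\E W\le3\eta\Gamma$, so we take $\eta=\varepsilon^2/(4500\,\Gamma)$.

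For $\Theta\ge0$, eq.~\ref{eq:poly} gives $\delta_\pm(\pm\Theta)\le e^{\delta_\pm(0)-\Theta}$. By Lemma 1, each $\delta_\pm(0)$ exceeds $15\Gamma$ with probability at most $1/15$. It therefore suffices to continue the grid to $\Theta=15\Gamma+\ln(2/\varepsilon)$, which takes $O(\eta^{-1}\ln(1+\Theta))$ intervals.

(ii) Divide $[-b-2,2]$ into $\lceil(b+4)/\eta\rceil$ equal parts. For $1\le k\le\lceil\ln(60N/\varepsilon)\rceil$, divide each of $[k+1,k+2]$ and $[-b-k-2,-b-k-1]$ into $\lceil e^{-k/2}/\eta\rceil$ equal parts.

By convexity, the integrals of $\psi''$ over these two blocks are at most
\[
D-\psi'(k+1)\le\delta_+(k)\qquad\text{and}\qquad\psi'(-b-k-1)\le\delta_-(-b-k).
\]
By eqs.~\ref{eq:lemma} and \ref{eq:free}, each has mean at most $2Ne^{-k}$. Hence
\[
\E W\le\eta D+4N\eta\sum_{k\ge1}e^{-k/2}\le8\eta D,
\]
and we take $\eta=\varepsilon^2/(12000\,D)$. Both end terms have mean at most $\varepsilon/30$, so Markov's inequality gives the other two conditions. The number of intervals is $O((1+b)/\eta+\ln(60N/\varepsilon))$.
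\end{proof}

Part (i) has the form of the general bounds of refs.~\cite{Kol,Guo}. What the present path adds is that only the excess entropy appears in it, so that it covers Coulomb forces and singular cores. The large constants come from Markov's inequality and are not meant for planning a calculation.

\section{Performance and Convergence}

{\bf Optimality:} Consider methods that learn about $u$ through two kinds of query, chosen adaptively. The first returns $u$ and any of its derivatives at a chosen configuration. The second returns an independent sample with weight $e^{-\lambda u(x)}\prod_i\mu_i(dx_i)$, for any $\lambda\in[0,1]$ and any probability measures $\mu_i$.

This class contains tempering, confinement, and mixing with Einstein or cage-swapping wells, though not an added pair potential such as the guide. It also contains the present method, with $\mu_i\propto\sum_\ell e^{\theta\ell}\nu_{i\ell}$ and the levels drawn afterwards. The proof below hides a small bias in many independent cells, as Ge, Lee and Lu did for log-concave densities \cite{GLL}.

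\begin{theorem}
Let $N\ge20$ and $0<\varepsilon\le1$. Suppose that a method in this class makes at most $M$ queries. Suppose also that it finds $\ln Q$ to within $\varepsilon$, with probability at least $3/4$, for every smooth $u$ satisfying eq.~\ref{eq:R} with $b=\ln2$. Then $M\ge2\times10^{-4}N/\varepsilon^2$.
\end{theorem}

\begin{proof}
Divide the box into many equal cells. In cell $a$ place a smooth bump $\chi_a$, with values in $[0,1]$ and average $\frac12$ over the cell. Take $N$ atoms with
\[
e^{-u(x)}=\prod_if(x_i),\qquad f=1-\tfrac12\sum_a\xi_a\chi_a ,
\]
where the $\xi_a$ are independent bits of mean $p=\frac12\pm5\varepsilon/N$. As $\frac12\le f\le1$, every $n$-unit marginal is at most $2^n$.

When the number of cells grows, $\ln Q$ converges in probability to $N\ln(1-p/4)$. The two limits differ by at least $2.5\varepsilon$. With enough cells, the method thus identifies either sign with probability at least $0.7$.

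A query of the first kind can be answered by reading $N$ bits. One of the second kind can be answered by drawing each $x_i$ from $\mu_i$ and accepting it with probability $f(x_i)^\lambda\ge\frac12$. This reads at most $2N$ bits on average. Each newly read bit contributes at most $(10\varepsilon/N)^2/(3/16)<540\varepsilon^2/N^2$ to the relative entropy between the two cases. By the chain rule, the total is at most $1080M\varepsilon^2/N$. The total variation distance is at least $0.4$, so by Pinsker's inequality the relative entropy is at least $0.32$.
\end{proof}

For fixed $K$ and $b\ge\ln2$, Theorem 3(ii) is therefore optimal in both $N$ and $\varepsilon$.

{\bf Design Criteria:} Ref.~\cite{BS} proposed four partly conflicting criteria for an integration path. They now stand as follows.
\begin{enumerate}
\item[{\bf (a)}] {\bf Smoothness:} No assumption is needed, since eq.~\ref{eq:moments} bounds the quadrature error for every Hamiltonian.
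\item[{\bf (b)}] {\bf Fluctuations of the force:} The force lies between $0$ and $D$, and its integrated variance is exactly $D$. No overlaps occur, so no guide is required.
\item[{\bf (c)}] {\bf Exploration:} This remains open. A small $K$ lowers the sample count but makes changes of level rare. Pinning also slows a liquid and can induce a glass transition \cite{CB}. The theorems would stay true across such a transition, but independent samples would be hard to obtain.
\item[{\bf (d)}] {\bf Linearity:} The path is exactly linear in $\theta$, and there are no mixing functions to tune.
\end{enumerate}

{\bf Correlated Samples:} The error law supplies a test for criterion (c). Sweep $\theta$ upwards through the points $\theta_-+jh$, $j=0,\dots,M$, applying any of the moves above at each. Let $W_\uparrow$ be $h$ times the sum of the counts at $j=0,\dots,M-1$. For a downward sweep, define $W_\downarrow$ in the same way from $j=M,\dots,1$.

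Write $\Delta\psi=\psi(\theta_+)-\psi(\theta_-)$. If each sweep starts in equilibrium, then $\E e^{W_\uparrow}=e^{\Delta\psi}$ and $\E e^{-W_\downarrow}=e^{-\Delta\psi}$ for a given $X$, however slow the relaxation \cite{Jar,Neal}. As in ref.~\cite{Grosse}, Markov's inequality gives
\begin{equation}
W_\uparrow-\ln(1/\alpha)\le\Delta\psi\le W_\downarrow+\ln(1/\alpha)
\end{equation}
with probability at least $1-2\alpha$. An independent physical configuration and the snapshot itself provide the two starting states, to within $\delta_-(\theta_-)$ and $\delta_+(\theta_+)$ in total variation.

On the present path, the hysteresis under complete relaxation has mean $h[\psi'(\theta_+)-\psi'(\theta_-)]\le v$. A significant excess over $v$ therefore shows that relaxation was incomplete, and this threshold needs no calibration.

{\bf Size of the DNA Calculation:} The system of ref.~\cite{BS} has 9441 waters and about $1.1\times10^4$ units in all. With $K=4$ and $v=0.18$, each unit of $\theta$ takes $2.4\times10^5$ independent configurations per isomer. For $\delta=0.01$, eq.~\ref{eq:M} allows a range of about $b+29$. We have not proved eq.~\ref{eq:R} for Coulomb systems, so here the range should be confirmed by the end checks described in the methods. Converting these figures to processor time needs the decorrelation times, which only a simulation can supply.

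\section{Discussion}

The absolute free energy of a solvated biomolecule can be written as the energy of one configuration plus the integral of a count. Given independent samples, the error of that integral has a variance and tail bounds that are known beforehand. They are the same for hard spheres as for DNA in brine. To our knowledge, no earlier free energy method has a model-independent error law at near-linear cost, or a sample bound that involves the force field only through its excess entropy.

Theorems 1 and 2 use nothing except that the partition function is a polynomial with non-negative coefficients, the first and last being positive. They apply equally if only the solute is pinned, in which case $D$ is independent of the amount of solvent. They also apply if $m$ counts added NaCl pairs, for which sampling moves are available \cite{Ross}. The range from 1.11M to 2.61M in ref.~\cite{BS} spans about 255 pairs. Concentrations could therefore be linked with $D\approx255$, and the absolute calculation done only once for each isomer.

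The guarantees count independent configurations, and they concern the chosen model, not its agreement with experiment. We have not shown that this path is faster in processor time than existing ones. Choosing wells that relax quickly is the main task that remains, and that choice can be made freely without altering the error law.

\end{document}
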